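\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OP}{\operatorname}
\renewcommand{\Re}{\OP{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Rationally convex surfaces swept out by lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two existence theorems of Dimitroglou Rizell and Lawrence for rationally convex surfaces in $\C^2$ whose complex tangencies are all hyperbolic. One concerns surfaces in the round sphere, and the other concerns surfaces to which no compact Riemann surface is attached. Both kinds are obtained by moving a lemniscate along a plane curve, and the only analysis needed is classical function theory in one variable. Surfaces of the second kind are found in infinitely many isotopy classes in every genus $g\ge3$.
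\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

The subject of this note is the construction of closed rationally convex surfaces in $\C^2$ by elementary means. A compact set $K\subset\C^2$ is \textbf{rationally convex} if every point outside $K$ is a zero of a polynomial that has no zero on $K$. A \textbf{complex tangency} of a real surface is a point at which the tangent plane is a complex line. It is \textbf{hyperbolic} if, in suitable holomorphic coordinates $(x,u)$ centred there, the surface is a graph $u=Q(x)+O(|x|^3)$ with $Q$ an indefinite real quadratic form. A compact connected bordered Riemann surface $X$ is \textbf{attached to} $K$ by a map $f\colon X\to\C^2$ if $f$ is continuous, is holomorphic in the interior, and satisfies $f(\partial X)\subset K$.

Duval--Sibony \cite{DS95} showed that a totally real torus is rationally convex exactly when it is Lagrangian for some K\"ahler form. In higher genus complex tangencies are unavoidable, and rationally convex examples with hyperbolic tangencies were first produced by Dimitroglou Rizell--Lawrence \cite{DRL}. We reprove both of their main results. The first one is contained in the following statement, proven in Section \ref{sec:sphere}.

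\begin{thm}[cf.\ {\cite[Theorem 1.1]{DRL}}]
\label{thm:sphere}
For every $g\ge1$ the unit sphere $S^3\subset\C^2$ contains smooth closed oriented surfaces of genus $g$ that are rationally convex and have exactly $2(g-1)$ complex tangencies, all hyperbolic. They occur in infinitely many isotopy classes in $S^3$, among them the class of the standard Heegaard surface.
\end{thm}

The proof in \cite{DRL} adds handles to a torus along Legendrian arcs, fills the result by holomorphic discs using Bedford--Klingenberg \cite{BK}, and analyses the moduli space of these discs. Here the surfaces are cut out of $S^3$ by requiring an explicit rational function to take its values on a given curve.

The second result is proven in Sections \ref{sec:nonfillable} and \ref{sec:knotted}.

\begin{thm}[cf.\ {\cite[Theorem 1.2]{DRL}}]
\label{thm:nonfillable}
For every $g\ge2$ there is a smooth closed oriented surface $\Sigma\subset\C^2$ of genus $g$ that is rationally convex, has exactly $2(g-1)$ complex tangencies, all hyperbolic, and to which no compact Riemann surface is attached by a non-constant map. For every $g\ge3$ such surfaces occur in infinitely many smooth isotopy classes, distinguished by the fundamental groups of their complements.
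\end{thm}

The last assertion is stronger than the one in \cite{DRL}, where any given finite number of classes is reached for $g$ large enough. The proof there rests on Lin's exact Lagrangian caps \cite{Lin}, on an extension of the Duval--Sibony theorem to degenerate K\"ahler forms, and on knotted Lagrangian concordances. We neither use nor reprove these symplectic results.

The closest precursor of our construction is Alexander's torus without attached discs \cite{Alexander}, in the form given by Duval--Gayet \cite{DG}. The polynomial $zw$ maps that torus onto a figure eight, which forces every attached Riemann surface into a fibre of $zw$. We borrow this mechanism. In their example one annulus survives, bounded by the two circles over the double point, and it destroys rational convexity. Our new step is to use the polynomial $(z^2-1)w$, whose non-zero fibres are twice punctured planes. Before the smaller circle reaches the double point we split it into two ovals, one around each puncture, and let these pass through the larger circle \emph{one at a time}. The annulus between the large circle and either oval then contains the other puncture, so it is no longer compact. Splitting and rejoining the circle adds one handle and two hyperbolic points.

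Other ingredients also have precedents. Testing convexity fibre by fibre is a classical device; see \cite{Stout} for polynomial hulls and \cite{DS98,AGS} for related results on rational hulls. Lemniscates that split into two ovals are the guiding model of Duval--Lawrence \cite{DL}, in their study of tori fibred over the circle. The knotting in Section \ref{sec:knotted} is a variant of Artin's spinning \cite{Artin}, and classical knot groups are used to detect knotting in \cite{DRL} as well.

\section{Fibrewise condition for rational convexity}

Let $Z\subset\C$ be finite. We call a compact set $L\subset\C\setminus Z$ \textbf{$Z$-convex} if every bounded component of $\C\setminus L$ contains a point of $Z$. We need two classical theorems; see \cite[Chapter II]{Gamelin}.
\begin{itemize}
\item \emph{Runge:} A function holomorphic near a $Z$-convex set is a uniform limit on that set of rational functions with poles in $Z\cup\{\infty\}$.
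\item \emph{Hartogs--Rosenthal:} A continuous function on a compact set $\Gamma\subset\C$ of zero area is a uniform limit of rational functions without poles on $\Gamma$.
\end{itemize}
By a \textbf{rational chart} we mean a polynomial $D(z,w)$ together with functions $x,u\in\C[z,w,1/D]$ such that $(x,u)$ maps the domain $\{D\ne0\}$ biholomorphically onto its image.

\begin{prp}
\label{prp:criterion}
Let $K$ be a compact subset of the domain of a rational chart, and let $Z\subset\C$ be finite. Assume that $\Gamma=u(K)$ has zero area and that all the \textbf{slices}
$$K_c\coloneqq x\bigl(K\cap\{u=c\}\bigr),\qquad c\in\Gamma,$$
are $Z$-convex. Then $K$ is rationally convex.
\end{prp}

\begin{proof}
Let $p\notin K$. If $D(p)=0$ we use the polynomial $D$. Otherwise put $a=x(p)$ and $c=u(p)$. It suffices to find a polynomial in $x,u$ that vanishes at $p$ and nowhere on $K$, since we can then multiply it by a power of $D$. If $a\in Z$ take $x-a$, and if $c\notin\Gamma$ take $u-c$.

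In the remaining case $a\notin K_c$, and $K_c\cup\{a\}$ is $Z$-convex. Runge's theorem gives a rational function $q$ with poles in $Z\cup\{\infty\}$ such that $q(a)=1$ and $|q|<1/4$ on $K_c$. By compactness, $|q(x)|<1/4$ holds on $K\cap\{|u-c|\le\eta\}$ for some $\eta>0$. Thus $\chi(u)=\max(0,1-|u-c|/\eta)$ satisfies $\chi(c)=1$, and $|q(x)\chi(u)|<1/4$ on $K$. Approximating $\chi$ on $\Gamma$, we get a rational function $b$ without poles on $\Gamma$ for which
$$|q(x)b(u)|<1/2<|b(c)|\quad\text{on }K.$$
Hence $q(x)b(u)-b(c)$ vanishes at $p$ and nowhere on $K$. This remains true after multiplying by the denominators of $q(x)$ and $b(u)$, which have no zeros on $K\cup\{p\}$.
\end{proof}

\section{Lemniscate model of a surface with hyperbolic tangencies}

All our surfaces are locally of the following form.

\begin{lma}
\label{lma:tangencies}
Let $h$ be a smooth real function on an open subset of $\C$ whose critical points are non-degenerate saddles. Let $\gamma(t)$ be a smoothly embedded arc in $\C$, and let $r(t)$ be a smooth real function with $r'(t)\neq0$ whenever $r(t)$ is a critical value of $h$. Then
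$$\{(x,\gamma(t));\ h(x)=r(t)\}\subset\C^2_{x,u}$$
is a smooth surface. Its complex tangencies are the points where $dh(x)=0$, and they are hyperbolic.
\end{lma}

\begin{proof}
Smoothness holds since $0$ is a regular value of $h(x)-r(t)$. Where $dh\ne0$, the tangent plane meets $\C\times\{0\}$ in the real line $\ker dh$, so it is not a complex line. Near a solution $(x_0,t_0)$ with $dh(x_0)=0$ we can solve for $t$, and the surface becomes the graph
$$\frac{r'(t_0)}{\gamma'(t_0)}\,\bigl(u-\gamma(t_0)\bigr)=Q(x-x_0)+O(|x-x_0|^3),$$
where $Q$ is the quadratic Taylor term of $h$ at $x_0$. This form is real and indefinite.
\end{proof}

The basic example is $h(x)=|x^2-1|$ on $\C\setminus\{\pm1\}$, whose only critical point is a saddle at $0$ with value $1$. Its level sets are the lemniscates
$$L_s\coloneqq\{|x^2-1|=s\},\qquad\text{with halves}\quad L_s^\pm\coloneqq L_s\cap\{\pm\Re x\ge0\}.$$
For $s>1$ the set $L_s$ is a Jordan curve around both of the points $\pm1$. For $s=1$ it is a figure eight with one of them in each lobe. For $0<s<1$ it misses the imaginary axis, and $L_s^\pm$ is a Jordan curve around $\pm1$ alone, which we call an \textbf{oval}.

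From now on we write $n=g-1$ and $S^1=\R/2\pi\Z$, and we put
$$r(t)\coloneqq e^{\cos nt},\qquad M\coloneqq\{(x,t)\in\C\times S^1;\ |x^2-1|=r(t)\}.$$

\begin{lma}
\label{lma:genus}
The set $M$ is a closed connected orientable surface of genus $g$, and it has exactly $2n$ points with $x=0$.
\end{lma}

\begin{proof}
The equation $r(t)=1$ has $2n$ solutions, all with $r'(t)\ne0$. So $M$ is a compact regular level set in $\C\times S^1$, and in particular orientable. For $n=0$ it is the torus $L_e\times S^1$. For $n\ge1$ the map $(x,t)\mapsto(x^2,t)$ makes it a double cover of the torus $\{(y,t);\ |y-1|=r(t)\}$ with $2n$ branch points. Hence it is connected and has Euler characteristic $-2n$.
\end{proof}

\section{Rationally convex surfaces in the sphere}
\label{sec:sphere}

Here we place a perturbed copy of $M$ in a thin neighbourhood of a torus knot in $S^3$.

\subsection{Construction of the surfaces}

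Fix $k\ge1$ and a small $\epsilon>0$. Define rational functions $v,x,u$ by
$$v=w/z,\qquad 1+\epsilon x=\sqrt2\,z^{k+1}/w^k,\qquad u=(x^2-1)v.$$
Then $(z,w)=(1+\epsilon x)(v^k,v^{k+1})/\sqrt2$. It follows that $(x,u)$ is a rational chart, with $D=zw^{2k+1}(x^2-1)$. The equation of the sphere reads
$$|1+\epsilon x|^2\bigl(|v|^{2k}+|v|^{2k+2}\bigr)=2.$$
For $|\epsilon x|<1$ this is equivalent to $|v|=\rho(\epsilon x)$, where $\rho$ is a smooth positive function, independent of $\epsilon$, with $\rho(0)=1$. Let $\Delta=\{|x|\le2\}$. The set
$$N\coloneqq\{x\in\Delta,\ |v|=\rho(\epsilon x)\}\subset S^3$$
is a solid torus with coordinates $(x,\arg v)$, and its core $\{x=0\}$ is the $(k,k+1)$-torus knot. On $N$ we have
$$|u|=h(x)\coloneqq|x^2-1|\,\rho(\epsilon x).$$
As $\epsilon\to0$, the function $h^2$ converges in $C^\infty(\Delta)$ to the Morse function $|x^2-1|^2$. For small $\epsilon$ we therefore have:
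\begin{itemize}
\item[(H1)] the only critical points of $h^2$ in $\Delta$ are the non-degenerate minima $\pm1$ and one non-degenerate saddle $x_0$, for which $e^{-1}<h(x_0)<e$; and
\item[(H2)] along $\partial\Delta$ we have $h>e$, and the gradient of $h$ points outwards.
\end{itemize}
Let $\Gamma$ be the embedded closed curve $\gamma(t)=r(t)e^{it}$, and define
$$\Sigma_k\coloneqq N\cap u^{-1}(\Gamma).$$

\begin{prp}
\label{prp:sphere}
For small $\epsilon$ the set $\Sigma_k\subset S^3$ is a rationally convex closed orientable surface of genus $g$ with exactly $2n$ complex tangencies, all hyperbolic.
\end{prp}

\begin{proof}
Since $0\notin\Gamma$, the set $\Sigma_k$ lies in the domain of the chart, where it is given by
$$\{(x,\gamma(t));\ x\in\Delta,\ h(x)=r(t)\}.$$
The equation $h(x)=r(t)$ is a small perturbation of the regular equation of $M$, so $\Sigma_k$ is diffeomorphic to $M$. By (H1) there are exactly $2n$ solutions of $r(t)=h(x_0)$, all with $r'(t)\neq0$. Lemma \ref{lma:tangencies} now gives the claim about the tangencies.

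The slices of $\Sigma_k$ are positive level sets of $h$, contained in the interior of $\Delta$. A bounded component of the complement of such a level set lies in $\Delta$ and contains a local extremum of $h$, which is $1$ or $-1$ by (H1). So Proposition \ref{prp:criterion} applies with $Z=\{\pm1\}$.
\end{proof}

\subsection{The isotopy classes (Proof of Theorem \ref{thm:sphere})}

\begin{lma}
\label{lma:sides}
One side of $\Sigma_k\subset S^3$ is a handlebody. The other side is the exterior of the $(k,k+1)$-torus knot with $n$ one-handles attached.
\end{lma}

\begin{proof}
Let $P$ be the disc $\Delta$ with two small open round discs centred at $\pm1$ removed. The coordinates $x$ and $t=\arg u$ identify $N\cap\{x\in P\}$ with $P\times S^1$. The rest of $S^3$ consists of two thin solid tori and the knot exterior. In $P\times S^1$ the surface is the zero set of
$$F(x,t)=\log h(x)-\cos nt.$$
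By (H1) and (H2), $F$ is negative with inward gradient along the two inner boundary tori, and positive with outward gradient along $\partial N$.

If $n=0$, there are no critical points in $\{F\ge0\}$, so $\Sigma_k$ is parallel to $\partial N$ and we are done. If $n\ge1$, then $F$ is a Morse function with critical points $(x_0,t)$, where $\cos nt=\pm1$. The $n$ points with $\cos nt=1$ have index one and $F<0$. The other $n$ have index two and $F>0$. Morse theory for $F$ on $\{F\le0\}$ shows that the inner side consists of two solid tori with $n$ one-handles attached. It is connected because $\Sigma_k$ is, so it is a handlebody. Morse theory for $-F$ on $\{F\ge0\}$ gives the description of the outer side.
\end{proof}

For $k=1$ the knot is trivial, so both sides are handlebodies. Waldhausen's theorem \cite{Waldhausen} says that $S^3$ has only one Heegaard surface of each genus up to isotopy. Thus $\Sigma_1$ is the standard one.

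For $k\ge2$ the inner side has free fundamental group. That of the outer side is the free product of a free group of rank $n$ with the torus knot group $G_k=\langle a,b\mid a^k=b^{k+1}\rangle$. The group $G_k$ is not cyclic, and it is freely indecomposable since its centre $\langle a^k\rangle$ is non-trivial. The quotient $\Z/k*\Z/(k+1)$ by the centre determines $k$. By Kurosh's theorem, the freely indecomposable factors of a finitely generated group are unique up to order and isomorphism. So the surfaces $\Sigma_k$ are pairwise non-isotopic in $S^3$. Together with Proposition \ref{prp:sphere}, this proves Theorem \ref{thm:sphere}. \qed

\begin{ex}
Holomorphic fillings play no role above, but the same method gives surfaces with an explicit filling. Use the chart $x=z$, $u=(1+z^2)w$, so that on $S^3$ we have $|u|=h(z)\coloneqq|1+z^2|\sqrt{1-|z|^2}$. The critical points of $h$ in the open unit disc solve $\bar z=(2-3|z|^2)z$. They are a saddle at $0$ with value $1$ and two maxima at $\pm1/\sqrt3$ with value $\sqrt{32/27}>e^{1/20}$, all non-degenerate. Let $\Gamma$ be the curve $r(t)^{-1/20}e^{it}$. The part of $u^{-1}(\Gamma)$ in the closed unit ball is $\{h(z)\ge r(t)^{-1/20}\}$. As $t$ goes around $S^1$, it is swept out by a holomorphic disc that splits in two and rejoins $n$ times, so it is a handlebody of genus $g$. Its boundary $S^3\cap u^{-1}(\Gamma)$ has $2n$ complex tangencies, all hyperbolic, by Lemma \ref{lma:tangencies}. It is rationally convex by Proposition \ref{prp:criterion} with $Z=\{\pm1/\sqrt3\}$.
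\end{ex}

\section{Rationally convex surfaces without attached Riemann surfaces}
\label{sec:nonfillable}

We now assume that $n\ge1$ and use the rational chart
$$x=z,\qquad u=(z^2-1)w,\qquad D=z^2-1.$$
Each of the sets $O\coloneqq\{r\ge1\}$ and $U\coloneqq\{r\le1\}$ consists of $n$ disjoint closed arcs of $S^1$. They will be the overpasses and underpasses of a knot diagram. Denote the arcs of $U$ by $I_1,\ldots,I_n$.

\subsection{Construction of the surfaces}

\begin{dfn}
An \textbf{admissible diagram} is a smooth immersion $\gamma\colon S^1\to\C\setminus\{0\}$, embedded except for finitely many transverse double points, such that:
\begin{itemize}
\item[(D1)] each double point has one preimage with $r<1$ and one with $r>1$; and
\item[(D2)] there are points $c_+,c_-$ off the curve with winding numbers $\OP{wind}(\gamma,c_\pm)=\pm1$.
\end{itemize}
\end{dfn}

Admissible diagrams exist for all $n\ge1$: take a figure eight, parametrised so that it passes its double point at $t=0$ and $t=\pi/n$.

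Given an admissible diagram, we replace each underpass by two nearby strands that cross each other. By (D1), $\gamma$ is injective on $O$ and on $U$. Hence, for small $s_0>0$, the map
$$E(t,s)\coloneqq\gamma(t)+is\gamma'(t)$$
is an orientation preserving embedding of $U\times[-s_0,s_0]$ onto $n$ disjoint curved rectangles that miss $0$, $c_+$ and $c_-$. Choose a smooth function $\delta\colon S^1\to(-s_0,s_0)$, supported in the interior of $U$, such that:
\begin{itemize}
\item[(a)] $\delta(t)\ne0$ whenever $t\in U$ and $\gamma(t)$ is a double point; and
\item[(b)] $\delta$ takes both signs on each arc $I_j$.
\end{itemize}
The two immersed curves $\gamma_\pm(t)\coloneqq E(t,\pm\delta(t))$ agree with $\gamma$ near $O$, and each of them is injective on $O$ and on $U$. Let $\Gamma\subset\C\setminus\{0\}$ be the union of their images. We send the right half of the lemniscate along $\gamma_+$ and the left half along $\gamma_-$. That is, $\Sigma\subset\C^2_{z,w}$ is the image of the map
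\begin{equation}
\label{eq:embedding}
M\ni(x,t)\longmapsto\left(x,\frac{\gamma_\pm(t)}{x^2-1}\right)\qquad\text{for }\pm\Re x\ge0.
\end{equation}
In the chart this map is $(x,t)\mapsto(x,\gamma_\pm(t))$.

\begin{lma}
\label{lma:embedding}
The map \eqref{eq:embedding} is a smooth embedding, and $\Sigma$ has exactly $2n$ complex tangencies, all hyperbolic. This holds even without conditions \textup{(a)} and \textup{(b)}.
\end{lma}

\begin{proof}
At a point of $M$ with $\Re x=0$ we have $r(t)=|x^2-1|\ge1$, so $\gamma_+=\gamma_-$ near $t$. The map is therefore well defined and smooth. Locally it parametrises a surface as in Lemma \ref{lma:tangencies}. So it is an immersion whose complex tangencies are the $2n$ points with $x=0$, and these are hyperbolic. Finally, $x$ determines both the sign to be used and the value $r(t)$, and hence whether $t$ lies in $O$ or in $U$. Since $\gamma_\pm$ is injective on each of these sets, the map is injective.
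\end{proof}

\subsection{Rational convexity}

\begin{prp}
\label{prp:slices}
All slices $\Sigma_c$, $c\in\Gamma$, are $\{\pm1\}$-convex. Consequently, $\Sigma$ is rationally convex.
\end{prp}

\begin{proof}
The slice $\Sigma_c$ is the union of the sets $L^\pm_{r(t)}$ over all pairs $(t,\pm)$ with $\gamma_\pm(t)=c$. At most one value $t\in O$ occurs, because $\gamma|_O$ is injective. At most one value $t\in U$ occurs, because $E$ is injective on $U\times[-s_0,s_0]$.

If only one value $t$ occurs altogether, then $\Sigma_c$ is a whole lemniscate or a single oval, and both are $\{\pm1\}$-convex.

Otherwise there are two values $t,t'$, and $r(t)<1<r(t')$. Here $\delta(t)\ne0$, since otherwise $c=\gamma(t)=\gamma(t')$ would be a double point violating (a). So only one sign occurs with $t$, and
$$\Sigma_c=L_{r(t')}\cup L^\pm_{r(t)}$$
consists of two nested Jordan curves. The inner disc contains $\pm1$, and the annulus between the curves contains $\mp1$.

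The last claim follows from Proposition \ref{prp:criterion}, as $u(\Sigma)=\Gamma$ has zero area.
\end{proof}

\subsection{Absence of attached Riemann surfaces}

We use the argument principle in the following form. Let $\phi\colon X\to\C$ be continuous on a compact connected bordered Riemann surface and holomorphic in its interior. For $c\notin\phi(\partial X)$, the number of solutions of $\phi=c$, counted with multiplicity, is the winding number of $\phi|_{\partial X}$ around $c$. No boundary regularity is needed, since $\partial X$ can be pushed slightly into the interior without passing a solution.

\begin{prp}
\label{prp:nocurves}
If $f\colon X\to\C^2$ attaches $X$ to $\Sigma$, then $f$ is constant.
\end{prp}

\begin{proof}
\emph{The function $u\circ f$ is constant:} Let $G$ be the graph obtained by gluing two circles $S^1\times\{+\}$ and $S^1\times\{-\}$ along $O$. The restriction of $u$ to $\Sigma\cong M$ factors continuously through $G$, as $(x,t)\mapsto(t,\pm)\mapsto\gamma_\pm(t)$. The group $H_1(G)$ is generated by $S^1\times\{+\}$ and the $n$ loops formed by the two copies of the arcs $I_j$. These generators are mapped to $\gamma_+$ and to the loops $\beta_j\coloneqq\gamma_+|_{I_j}-\gamma_-|_{I_j}$, where $\beta_j$ lies in the $j$th rectangle. Hence there are integers $m,m_1,\ldots,m_n$ such that, for all $c\notin\Gamma$, the number of solutions of $u\circ f=c$ is
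$$d(c)=m\OP{wind}(\gamma_+,c)+\sum_{j=1}^n m_j\OP{wind}(\beta_j,c)\ \ge\ 0.$$

The points $c_\pm$ lie outside the rectangles, so $\OP{wind}(\beta_j,c_\pm)=0$ and $\OP{wind}(\gamma_+,c_\pm)=\OP{wind}(\gamma,c_\pm)=\pm1$. Thus $\pm m=d(c_\pm)\ge0$, which gives $m=0$.

Next take $t\in I_j$ such that $\delta(t)\ne0$ and $\gamma(t)$ is not a double point. Then $c=E(t,0)$ lies neither on $\Gamma$ nor in any of the other rectangles. In the coordinates given by $E$, the loop $\beta_j$ runs forwards along the graph of $\delta$ and back along the graph of $-\delta$. Therefore $d(c)=-m_j\OP{sign}\delta(t)$. Both signs are available by (b), so $m_j=0$.

We have shown that $d\equiv0$, so $u\circ f$ takes all its values in $\Gamma$. By the open mapping theorem it is equal to a constant $c\in\Gamma$.

\emph{The function $z\circ f$ is constant:} Since $(z^2-1)w=c\ne0$ on $f(X)$, the function $z\circ f$ omits the values $\pm1$. It maps $\partial X$ into $\Sigma_c$, so the number of solutions of $z\circ f=a$ is constant as $a$ ranges over a component of $\C\setminus\Sigma_c$. By Proposition \ref{prp:slices} every component is unbounded or contains one of the points $\pm1$, so this number is always zero. Thus $z\circ f$ takes its values in the nowhere dense set $\Sigma_c$, and it is constant. Then $w=c/(z^2-1)$ is constant on $f(X)$ as well.
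\end{proof}

Lemmas \ref{lma:genus} and \ref{lma:embedding} and Propositions \ref{prp:slices} and \ref{prp:nocurves} prove the first assertion of Theorem \ref{thm:nonfillable}.

\section{Knotted surfaces from two-bridge knots}
\label{sec:knotted}

By (D1), an admissible diagram lifts to a knot
$$\kappa\coloneqq\{(\gamma(t),r(t));\ t\in S^1\}\subset\C\times(0,\infty)\subset\R^3,$$
whose overpasses and underpasses are the arcs of $O$ and $U$. Let $\Sigma$ be the surface built from $\gamma$ in Section \ref{sec:nonfillable}.

\begin{lma}
\label{lma:surjection}
The group $\pi_1(\C^2\setminus\Sigma)$ surjects onto $\pi_1(\R^3\setminus\kappa)$.
\end{lma}

\begin{proof}
By Lemma \ref{lma:embedding}, scaling $\delta$ down to zero is a smooth isotopy of $\Sigma$. It ends at the surface $\Psi^{-1}(\kappa)$, where
$$\Psi\colon\C^2\to\C\times\R,\qquad\Psi(z,w)=\bigl((z^2-1)w,\,|z^2-1|\bigr).$$
Over the half-space $\C\times(0,\infty)$ the map $\Psi$ has the section $(u,s)\mapsto(\sqrt{1+s},u/s)$. Every loop in $\R^3\setminus\kappa$ can be pushed into this half-space, so $\Psi$ induces the required surjection.
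\end{proof}

\begin{lma}
\label{lma:twobridge}
For every $n\ge2$ and every odd $p\ge3$ there is an admissible diagram for which $\kappa$ is a $(2,p)$-torus knot.
\end{lma}

\begin{proof}
These knots are two-bridge knots, so they have diagrams made of two overpasses and two underpasses in alternation; see \cite[Chapter 12]{BZ}. Declaring $n-2$ short crossing-free pieces of an overpass to be underpasses, we get $n$ arcs of each kind. Parametrise them by the arcs of $O$ and $U$. The resulting curve $\gamma_0$ satisfies (D1).

The four regions at a crossing have winding numbers $\ell-1,\ell,\ell+1,\ell$ for some $\ell$. Choose a point $a$ with $\OP{wind}(\gamma_0,a)=\ell$, and put $\gamma=1/(\gamma_0-a)$. This curve avoids $0$. It satisfies (D2), because
$$\OP{wind}\bigl(\gamma,1/(c-a)\bigr)=\OP{wind}(\gamma_0,c)-\ell.$$
The two diagrams are isotopic on the Riemann sphere, so they represent the same knot.
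\end{proof}

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:nonfillable}]
We use the classical determinant of a knot group, and recall why it is finite. The group $\Pi=\pi_1(\C^2\setminus\Sigma)$ is finitely generated, and $\Pi/\Pi'\cong\Z$ by Alexander duality. So $A=\Pi'/\Pi''$ is a finitely generated $\Z[T^{\pm1}]$-module, where $T$ is conjugation by a generator of $\Pi/\Pi'$. The quotient of $\Pi/\Pi''$ by $(T-1)A$ is a central extension of $\Z$ and hence abelian, which means that $(T-1)A=A$. Consequently
$$B(\Pi)\coloneqq A/(T+1)A$$
is a finitely generated abelian group on which multiplication by $2$ is onto. It is therefore finite, and it depends only on the isomorphism class of $\Pi$.

Now fix $g\ge3$, and build $\Sigma$ from the diagram of Lemma \ref{lma:twobridge}. The knot group $\langle a,b\mid a^2=b^p\rangle$ surjects onto the dihedral group of order $2p$, and by Lemma \ref{lma:surjection} so does $\Pi$. Since $p$ is odd, this surjection maps $\Pi'$ onto the rotation subgroup $\Z/p$, on which $T$ acts by $-1$. Hence $p$ divides the order of $B(\Pi)$. These orders are thus unbounded as $p\to\infty$. We get infinitely many non-isomorphic groups $\Pi$, and so infinitely many smooth isotopy classes of surfaces of genus $g$.
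\end{proof}

\begin{thebibliography}{DRL25}

\bibitem[Ale99]{Alexander}
H.~Alexander, \emph{Disks with boundaries in totally real and Lagrangian manifolds}, Duke Math. J. \textbf{100} (1999), 131--138.

\bibitem[AGS18]{AGS}
J.~T. Anderson, P.~Gupta, and E.~L. Stout, \emph{The rational hull of Rudin's Klein bottle}, arXiv:1808.07310.

\bibitem[Art25]{Artin}
E.~Artin, \emph{Zur Isotopie zweidimensionaler Fl\"achen im $R_4$}, Abh. Math. Sem. Univ. Hamburg \textbf{4} (1925), 174--177.

\bibitem[BK91]{BK}
E.~Bedford and W.~Klingenberg, \emph{On the envelope of holomorphy of a 2-sphere in $\C^2$}, J. Amer. Math. Soc. \textbf{4} (1991), 623--646.

\bibitem[BZ03]{BZ}
G.~Burde and H.~Zieschang, \emph{Knots}, 2nd ed., de Gruyter, Berlin, 2003.

\bibitem[DRL25]{DRL}
G.~Dimitroglou Rizell and M.~G. Lawrence, \emph{Rationally convex surfaces with hyperbolic complex tangencies}, arXiv:2502.03357.

\bibitem[DG14]{DG}
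J.~Duval and D.~Gayet, \emph{Riemann surfaces and totally real tori}, Comment. Math. Helv. \textbf{89} (2014), 299--312.

\bibitem[DL18]{DL}
J.~Duval and M.~Lawrence, \emph{Polynomial hull of a torus fibered over the circle}, arXiv:1801.01685.

\bibitem[DS95]{DS95}
J.~Duval and N.~Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem[DS98]{DS98}
J.~Duval and N.~Sibony, \emph{Hulls and positive closed currents}, Duke Math. J. \textbf{95} (1998), 621--633.

\bibitem[Gam69]{Gamelin}
T.~W. Gamelin, \emph{Uniform algebras}, Prentice-Hall, Englewood Cliffs, 1969.

\bibitem[Lin16]{Lin}
F.~Lin, \emph{Exact Lagrangian caps of Legendrian knots}, J. Symplectic Geom. \textbf{14} (2016), 269--295.

\bibitem[Sto07]{Stout}
E.~L. Stout, \emph{Polynomial convexity}, Progress in Mathematics 261, Birkh\"auser, Boston, 2007.

\bibitem[Wal68]{Waldhausen}
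F.~Waldhausen, \emph{Heegaard-Zerlegungen der 3-Sph\"are}, Topology \textbf{7} (1968), 195--203.

\end{thebibliography}

\end{document}
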